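\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath,enumitem,parskip,sectsty,hyperref}
\allsectionsfont{\centering}
\setlist[enumerate]{label=(\roman*)}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{ex}[defin]{Example}
\theoremstyle{plain}
\newtheorem{theo}[defin]{Theorem}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{lem}[defin]{Lemma}
\newtheorem{theoA}{Theorem}
\renewcommand{\thetheoA}{\Alph{theoA}}
\numberwithin{equation}{section}

\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\cen}{\mathbf{C}}
\newcommand{\nor}{\mathbf{N}}
\newcommand{\zen}{\mathbf{Z}}
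\newcommand{\CA}{\mathcal{A}_\ell^\star}
\newcommand{\CS}{\mathcal{S}_\ell^\star}
\newcommand{\CL}{\mathcal{L}_e^\star}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\rH}{\widetilde{H}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\eps}{\varepsilon}

\title{\huge\bf The rational homology of the complex of Brauer pairs of a finite reductive group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the rational homology of the complex of Brauer pairs of a block of a finite reductive group in non-defining characteristic. Under mild conditions on the prime $\ell$, Rossi showed that this complex is homotopy equivalent to a complex of $e$-split Levi subgroups. We extend his equivalence to a larger class of groups and prove that the Levi complex is Cohen--Macaulay over $\mathbb{Q}$, for every block, provided that $q$ is large compared with the rank or that $\ell$ divides $q-1$. The homology then lies in a single degree, determined by the defect group, and we give its dimension. The statement fails for small fields in general, and it fails with integral coefficients for arbitrarily large fields.
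\end{abstract}

\section*{Introduction}

Let $\bG^F$ be a finite reductive group over $\mathbb{F}_q$, of characteristic $p$. For the prime $p$, Quillen \cite{Qui78} identified the complex of non-trivial $p$-subgroups of $\bG^F$, introduced by Brown \cite{Bro75}, with the Tits building up to homotopy. Its homology is therefore known by the Solomon--Tits theorem. For a prime $\ell\neq p$, Rossi found a substitute for the building, first for the Brown complex \cite{Ros23a} and then for every $\ell$-block $B$ \cite{Ros23b}. Let $e$ be the order of $q$ modulo $\ell$, let $\CS(B)$ be the poset of non-trivial $B$-Brauer pairs, and let $\CL(B)$ be the poset of pairs $(\bM,b_\bM)$ formed by a proper $e$-split Levi subgroup and a block of $\bM^F$ whose twisted induction is $B$. Then \cite[Theorem A]{Ros23b} gives a $\bG^F$-homotopy equivalence of order complexes $\Delta(\CS(B))\simeq\Delta(\CL(B))$, under some conditions on $\ell$ and assuming that $\ell$ does not divide $|\zen(\bG)^F|$.

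This leaves open the homology of either side, that is, the analogue of the Solomon--Tits theorem. The earlier results that we know of concern the principal block. For $e=1$, Quillen treated the general linear groups \cite[Theorem 12.4]{Qui78}, and Piterman, Shareshian and Welker \cite{PSW25} recently showed that the poset of split Levi subgroups is homotopy Cohen--Macaulay in all types. For unitary groups and $e=2$, Cohen--Macaulayness over large fields follows from the work of Devillers, Gramlich and M\"uhlherr \cite{DGM09} and of Piterman and Welker \cite{PW22}. Das \cite{Das95} studied simple connectivity for ${\rm GL}_n(q)$. There are also non-vanishing results: in the top degree \cite{AS93,DM20}, for the Euler characteristic \cite{Pit26}, and in some degree for all finite groups without non-trivial normal $\ell$-subgroups, as announced in \cite{OAI26}.

In this paper we treat all types, all values of $e$ and all blocks. We work with the \emph{admissible} primes of Definition \ref{def:adm}. These include all the primes allowed in \cite[Theorem A]{Ros23b}, but they may divide the order of the centre. For instance, every odd prime $\ell\neq p$ is admissible for ${\rm GL}_n(q)$ and ${\rm GU}_n(q)$. Let $\CA(B)$ be the poset of $B$-Brauer pairs $(A,b_A)$ such that $A$ is elementary abelian and strictly contains $\Omega_1(\zen(\bG)^F_\ell)$. Write $m_\ell(X)$ for the $\ell$-rank of a finite group $X$. Given a minimal element $(\bL,b_\bL)$ of $\CL(B)$, we put
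\[W:=\nor_{\bG^F}(\bL,b_\bL)/\bL^F,\qquad W_\bM:=\nor_{\bM^F}(\bL,b_\bL)/\bL^F,\]
and we denote by $\mu$ the M\"obius function of the lattice of $e$-split Levi subgroups $\bM$ with $\bL\leq\bM\leq\bG$.

\begin{theoA}
\label{thm:A}
Let $\bG$ be a connected reductive group with a Frobenius endomorphism $F$ defining an $\mathbb{F}_q$-structure, and let $\ell$ be admissible for $(\bG,F)$. Let $B$ be an $\ell$-block of $\bG^F$ with defect group $D$, and suppose that $r:=m_\ell(D)-m_\ell(\zen(\bG)^F)$ is positive.
\begin{enumerate}
\item The complexes $\Delta(\CA(B))$ and $\Delta(\CL(B))$ are pure of dimension $r-1$ and are $\bG^F$-homotopy equivalent. If $\ell$ does not divide $|\zen(\bG)^F|$, they are also $\bG^F$-homotopy equivalent to $\Delta(\CS(B))$.
\item Their reduced Euler characteristic is $(-1)^{r-1}\beta(B)$, where
\[\beta(B):=(-1)^r\sum_{\bL\leq\bM\leq\bG}\mu(\bM,\bG)\,\frac{|\bG^F:\bM^F|}{|W:W_\bM|}.\]
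If $q>2$, then $\beta(B)\equiv(-1)^r \pmod p$.
\item There is a constant $q_0$, depending only on the semisimple rank of $\bG$, with the following property. If $q\geq q_0$, or if $e=1$, then $\Delta(\CA(B))$ and $\Delta(\CL(B))$ are Cohen--Macaulay over $\mathbb{Q}$. In particular, for each complex $\Delta$ appearing in {\rm (i)},
\[\rH_i(\Delta;\mathbb{Q})=0\quad\text{for } i\neq r-1,\qquad \dim\rH_{r-1}(\Delta;\mathbb{Q})=\beta(B)>0.\]
\end{enumerate}
\end{theoA}

Part (i) contains Rossi's theorem, and the main content is part (iii). Neither of its two restrictions can simply be removed. It fails for ${\rm SU}_4(2)$ and $\ell=3$ (Example \ref{ex:small}). Moreover, for arbitrarily large $q$ there are blocks for which $\Delta(\CS(B))$ has a non-trivial finite fundamental group (Example \ref{ex:torsion}). Thus rational coefficients are needed, and the sphericity theorem of \cite{PSW25} does not carry over to all blocks. We do not compute $q_0$, so we do not recover the explicit bounds known for unitary groups.

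The paper is organised as follows. In Section \ref{sec:prelim} we compare elementary abelian Brauer pairs with $e$-split Levi subgroups and describe their fusion. In Section \ref{sec:coset} we write $\Delta(\CL(B))$ as the quotient by $W$ of a coset complex in which no blocks appear. The connectivity of this coset complex is studied in Section \ref{sec:split} for $e=1$, using buildings. For general $e$ there are no rational parabolic subgroups to work with. In Section \ref{sec:general} we show instead that the averaging operators of the Levi subgroups almost commute, and we deduce Theorem \ref{thm:A}.

\section{Preliminary results on Brauer pairs and Levi subgroups}
\label{sec:prelim}

We refer to \cite[Section 6.3]{Lin18} for Brauer pairs of a finite group $G$, and we identify blocks with their idempotents. If $(Q,b_Q)$ is a Brauer pair and $A\leq Q$, there is a unique pair $(A,b_A)\leq(Q,b_Q)$. The maximal $B$-Brauer pairs are conjugate, and their first entries are the defect groups of $B$. If $A\leq A'$ are abelian $\ell$-subgroups, then $(A,b)\leq(A',b')$ means that ${\rm Br}_{A'}(b)b'=b'$. Hence
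\begin{equation}
\label{eq:pairs}
(A,b)\leq(A',b')\iff (A',b')\text{ is a $b$-Brauer pair of }\cen_G(A).
\end{equation}
When $\cen_G(A)=\cen_G(A')$, this just says that $b=b'$.

From now on $\bG$, $F$, $p$, $q$, $\ell$ and $e$ are as in the introduction. For an $F$-stable torus $\bT$, we write $Y(\bT)$ for its cocharacter lattice and $\bT_{\Phi_e}$ for its Sylow $\Phi_e$-torus \cite{BM92}. On $Y(\bT)$ we have $F=q\phi$ with $\phi$ of finite order. Fixing a primitive $\ell$-th root of unity, we identify the $\ell$-torsion subgroup of $\bT$ with $Y(\bT)/\ell Y(\bT)$. For an $F$-stable Levi subgroup $\bM$ we set
\[\bS_\bM:=\zen^\circ(\bM)_{\Phi_e},\qquad E_\bM:=\Omega_1\big(\zen(\bM)^F_\ell\big).\]
Thus $\bM$ is $e$-split if and only if $\bM=\cen_\bG(\bS_\bM)$.

\begin{defin}
\label{def:adm}
Following \cite{Ros23b}, let $\pi(\bH,F)$ be the set of odd primes $\ell\neq p$ that are good for $\bH$, divide none of $|\zen(\bH_{\rm sc})^F|$, $|\zen(\bH)^F:\zen^\circ(\bH)^F|$ and $|\zen(\bH^*)^F:\zen^\circ(\bH^*)^F|$, and differ from $3$ if $(\bH,F)$ has a rational component of type ${}^3{\rm D}_4$. Here $\bH_{\rm sc}$ is the simply connected cover of $[\bH,\bH]$ and $\bH^*$ is the dual group. We call $\ell$ \emph{admissible} for $(\bG,F)$ if $\bG$ is an $F$-stable Levi subgroup of a connected reductive group $\bH$ such that $\ell\in\pi(\bH,F)$ and $\ell$ does not divide $|\zen(\bH)^F|$.
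\end{defin}

The case $\bH=\bG$ is the hypothesis of \cite[Theorem A]{Ros23b}, while $\bH={\rm Sp}_{2n}$ accounts for the general linear and unitary groups. We assume for the rest of the paper that $\ell$ is admissible for $(\bG,F)$. It is then admissible for every $F$-stable Levi subgroup $\bM$, and it does not divide $|\zen(\bM)^F:\zen^\circ(\bM)^F|$ or the corresponding index for $\bM^*$. Furthermore, for every abelian $\ell$-subgroup $A$ of $\bG^F$, the group $\cen_\bG^\circ(A)$ is an $F$-stable Levi subgroup and $\cen^\circ_\bG(A)^F=\cen_{\bG^F}(A)$. For these facts see \cite[Chapter 13]{CE04} or the beginning of \cite[Section 3]{Ros23b}.

\begin{lem}
\label{lem:order ell}
If $x\in\bG^F$ has order $\ell$ and $\bM=\cen_\bG^\circ(x)$, then $x\in\bS_\bM$.
\end{lem}

\begin{proof}
Let $\bH$ be as in Definition \ref{def:adm}. Since $\bM$ contains a maximal torus of $\cen_\bH^\circ(x)$, it contains $\zen^\circ(\cen_\bH^\circ(x))$ in its centre. So we may assume that $\bG=\bH$. The map $\bH_{\rm sc}^F\to\bH^F$ has normal image, and its kernel and cokernel have order prime to $\ell$. Hence $x$ lifts to an element of order $\ell$, and we may assume that $\bG=\prod_i\bG_i$ with each $\bG_i$ simple and simply connected. Write $x=(x_i)_i$. By Steinberg's theorem the groups $\bM_i=\cen_{\bG_i}(x_i)$ are connected, and $\bM=\prod_i\bM_i$.

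Choose an $F$-stable maximal torus of $\bM$, with cocharacter lattice $Y=\bigoplus_iY_i$, and put $Y'=Y(\zen^\circ(\bM))=\bigoplus_iY'_i$. As $\ell$ does not divide $|\zen(\bM)^F:\zen^\circ(\bM)^F|$, we have $x\in Y'/\ell Y'$. Let $\sigma$ be the $\ell$-part of $\phi$. On $Y/\ell Y$ it acts as the $\ell$-part of $F$, and so it fixes $x$.

Fix $i$ and let $k$ be the length of the $\sigma$-orbit of $Y_i$. The graph automorphism of $\bG_i$ induced by a power of $\phi$ stabilising $Y_i$ has order at most $2$, or order $3$ in rational type ${}^3{\rm D}_4$. By the conditions on $\ell$, the $\ell$-element $\sigma^k$ therefore acts on $Y_i$ as an element of the Weyl group. This element fixes $x_i$, so it is represented in $\bM_i$ and acts trivially on $Y_i'$. Thus, if $y_i\in Y_i'$ lifts $x_i$, the element $y_i+\sigma y_i+\dots+\sigma^{k-1}y_i$ is fixed by $\sigma$. Summing over representatives of the orbits, we obtain a $\sigma$-fixed lift of $x$ to $Y'$.

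It follows that $x$ lies in the $F$-stable subtorus $\bS$ of $\zen^\circ(\bM)$ with $Y(\bS)=(Y')^\sigma$. On this lattice $\phi$ has order prime to $\ell$. Hence the order polynomial of $\bS$ is a product of cyclotomic polynomials $\Phi_d$ with $\ell\nmid d$, and for such $d$ the prime $\ell$ divides $\Phi_d(q)$ only if $d=e$. We conclude that $x\in\bS_{\Phi_e}\leq\bS_\bM$.
\end{proof}

Let $\bM$ be an $F$-stable Levi subgroup. By Lemma \ref{lem:order ell} every element of $E_\bM$ lies in $\bS_\bM$, so $E_\bM$ is the $\ell$-torsion subgroup of $\bS_\bM^F$. Since $e$ divides $\ell-1$, the module $Y(\bS_\bM)\otimes\mathbb{Z}_\ell$ is a direct sum of eigenspaces of $\phi$ of equal rank, one for each primitive $e$-th root of unity, and these roots are distinct modulo $\ell$. Let $\Lambda_\bM$ be the eigenspace whose eigenvalue is congruent to $q^{-1}$. Then
\begin{equation}
\label{eq:lattice}
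E_\bM=\Lambda_\bM/\ell\Lambda_\bM,\qquad m_\ell(E_\bM)=\dim(\bS_\bM)/\deg(\Phi_e).
\end{equation}
This identification is compatible with inclusions of Levi subgroups and with conjugation by $\bG^F$.

\begin{lem}
\label{lem:centralisers}
\begin{enumerate}
\item If $A$ is an elementary abelian $\ell$-subgroup of $\bG^F$, then $\bM=\cen^\circ_\bG(A)$ is $e$-split and $A\leq E_\bM$.
\item If $\bM$ is an $e$-split Levi subgroup, then $\bM=\cen^\circ_\bG(E_\bM)$.
\end{enumerate}
\end{lem}

\begin{proof}
In (i) we have $A\leq\cen_{\bG^F}(A)=\bM^F$, so $A\leq E_\bM\leq\bS_\bM$. Hence $\bM\leq\cen_\bG(\bS_\bM)\leq\cen_\bG^\circ(A)=\bM$. For (ii), put $\bK=\cen_\bG^\circ(E_\bM)\geq\bM$. Then $\bS_\bK\leq\bS_\bM$, while $E_\bM\leq E_\bK$ by (i). Now \eqref{eq:lattice} gives $\bS_\bK=\bS_\bM$, and so $\bK\leq\cen_\bG(\bS_\bM)=\bM$.
\end{proof}

Let $\bM\leq\bK$ be $e$-split Levi subgroups and let $b_\bM$ be a block of $\bM^F$. Twisted induction yields a block $\mathbf{R}_\bM^\bK(b_\bM)$ of $\bK^F$, and $(\zen(\bM)^F_\ell,b_\bM)$ is a Brauer pair of this block; see \cite[Proposition 2.2 and Theorem 2.5]{CE99} and \cite[Section 3]{Ros23b}. The order on $\CL(B)$ is defined by $(\bM,b_\bM)\leq(\bK,b_\bK)$ if $\bM\leq\bK$ and $\mathbf{R}_\bM^\bK(b_\bM)=b_\bK$. By Lemma \ref{lem:centralisers} the groups $E_\bM$ and $\zen(\bM)^F_\ell$ have the same centraliser. Therefore \eqref{eq:pairs} gives
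\begin{equation}
\label{eq:order}
(\bM,b_\bM)\leq(\bK,b_\bK)\iff(E_\bK,b_\bK)\leq(E_\bM,b_\bM).
\end{equation}
The next argument is an elementary abelian version of the passage to almost-centric pairs in \cite{Ros23b}.

\begin{prop}
\label{prop:equivalence}
The map $(\bM,b_\bM)\mapsto(E_\bM,b_\bM)$ embeds $\CL(B)^{\rm op}$ in $\CA(B)$ and induces a $\bG^F$-homotopy equivalence.
\end{prop}

\begin{proof}
The map is an embedding by Lemma \ref{lem:centralisers} and \eqref{eq:order}. Given $(A,b_A)\in\CA(B)$, put $\bM=\cen_\bG^\circ(A)$, which is a proper $e$-split Levi subgroup, and set $c(A,b_A):=(E_\bM,b_A)$. This pair contains $(A,b_A)$ by \eqref{eq:pairs}. Suppose that $(A,b_A)\leq(A',b_{A'})$. Then $E_\bM$ is contained in the first entry of $c(A',b_{A'})$, and the corresponding subpair contains $(A,b_A)$, so it equals $(E_\bM,b_A)$. Hence $c$ is a $\bG^F$-equivariant, order-preserving retraction onto the image of $\CL(B)^{\rm op}$, and $c\geq{\rm id}$. The result follows.
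\end{proof}

We now turn to fusion. Statements close to Proposition \ref{prop:fusion} belong to the $e$-Harish-Chandra theory of \cite{CE99}, and the use of quadratic action to single out a normal abelian subgroup goes back to Cabanes \cite{Cab94}. We give a direct proof of what we need.

\begin{lem}
\label{lem:quadratic}
Let $\bM$ be $e$-split and let $y\in\nor_{\bG^F}(E_\bM)$ have order $\ell$. If $[E_\bM,y,y]=1$, then $y$ centralises $E_\bM$.
\end{lem}

\begin{proof}
The element $y$ normalises $\bM$ and so acts on $\Lambda:=\Lambda_\bM$. Let $A=\cen_{E_\bM}(y)$ and $\bK=\cen_\bG^\circ(A)\geq\bM$. Then $y\in\bK$, so $\Lambda_\bK\subseteq\Lambda^y$. As $A\leq E_\bK$, the reduction map $\Lambda^y\to(\Lambda/\ell\Lambda)^y$ is surjective.

The operator $\nu=1+y+\dots+y^{\ell-1}$ is congruent to $(y-1)^{\ell-1}$ modulo $\ell$. Since $\ell\geq3$, it vanishes on $\Lambda/\ell\Lambda$. Thus $\nu/\ell$ is an idempotent endomorphism of $\Lambda$, and $\Lambda=\Lambda^y\oplus\ker\nu$. By the surjectivity above, $y$ has no non-zero fixed point on $\ker\nu/\ell\ker\nu$. As $y$ is an $\ell$-element, this forces $\ker\nu=0$.
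\end{proof}

\begin{prop}
\label{prop:fusion}
Let $(E,b_E)$ be maximal among the elementary abelian $B$-Brauer pairs and put $\bL=\cen^\circ_\bG(E)$.
\begin{enumerate}
\item We have $E=E_\bL$, and every elementary abelian $B$-Brauer pair is contained in a conjugate of $(E,b_E)$. In particular, $m_\ell(E)$ is the $\ell$-rank of a defect group of $B$.
\item If $g\in\bG^F$ and both $(A,b_A)$ and ${}^g(A,b_A)$ are contained in $(E,b_E)$, then $g\in\nor_{\bG^F}(E,b_E)\,\cen_{\bG^F}(A)$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $(E,b_E)\leq(E_\bL,b_E)$, maximality gives $E=E_\bL$. Choose a maximal $B$-Brauer pair $(D,b_D)$ containing $(E,b_E)$. By maximality again, $E$ contains every elementary abelian subgroup of $\cen_D(E)$. Let $D_1=\nor_D(E)$ and let $U$ be an elementary abelian normal subgroup of $D_1$. Then $[E,U,U]\leq[U,U]=1$, so $U$ centralises $E$ by Lemma \ref{lem:quadratic}, and $U\leq E$. Thus $E$ is the largest elementary abelian normal subgroup of $D_1$. In particular $\nor_D(D_1)=D_1$, whence $D_1=D$. So $(E,b_E)$ is determined by $(D,b_D)$, and (i) follows from the conjugacy of the maximal $B$-Brauer pairs.

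For (ii), note that by \eqref{eq:pairs} both $(E,b_E)$ and ${}^{g^{-1}}(E,b_E)$ are maximal elementary abelian $b_A$-Brauer pairs of $\cen_{\bG^F}(A)$. Applying (i) to the Levi subgroup $\cen_\bG^\circ(A)$, we find $z\in\cen_{\bG^F}(A)$ with ${}^{gz}(E,b_E)=(E,b_E)$.
\end{proof}

\section{Reduction to a coset complex}
\label{sec:coset}

For an $e$-split Levi subgroup $\bL$, let $\Gamma=\Gamma(\bG,\bL)$ be the poset of $e$-split Levi subgroups $\bM$ with $\bL\leq\bM\leq\bG$, and put $\rk(\bM):=m_\ell(E_\bL)-m_\ell(E_\bM)$.

\begin{lem}
\label{lem:geometric}
The poset $\Gamma$ is a geometric lattice with rank function $\rk$. Its number of atoms is at most the number of roots of $\bG$. Every $\bM\neq\bL$ in $\Gamma$ is generated by the atoms that it contains.
\end{lem}

\begin{proof}
Fix an $F$-stable maximal torus $\bT$ of $\bL$. A root $\alpha$ of $\bG$ is trivial on $E_\bL$ exactly when it is a root of $\bL$. Otherwise, its kernel on $E_\bL$ is a hyperplane $H_\alpha$ of this $\mathbb{F}_\ell$-vector space. For $A\leq E_\bL$, the group $\cen_\bG^\circ(A)$ is generated by $\bT$ and the root subgroups for the roots trivial on $A$. For $\bM\in\Gamma$, the group $E_\bM$ is the intersection of the kernels on $E_\bL$ of the roots of $\bM$. By Lemma \ref{lem:centralisers}, the map $\bM\mapsto E_\bM$ therefore identifies $\Gamma$ with the intersection lattice of the hyperplanes $H_\alpha$. Finally, a root $\alpha$ of $\bM$ which is not a root of $\bL$ is a root of the atom $\cen^\circ_\bG(H_\alpha)\leq\bM$.
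\end{proof}

\begin{defin}
Let $\CC=\CC(\bG,\bL)$ be the set of pairs $(\bM,g\bM^F)$ with $\bM\in\Gamma\setminus\{\bG\}$ and $g\in\bG^F$, ordered by inclusion in both entries.
\end{defin}

Now let $B$ and $r\geq 1$ be as in Theorem \ref{thm:A}. By Propositions \ref{prop:equivalence} and \ref{prop:fusion}, the minimal elements of $\CL(B)$ correspond to the maximal elementary abelian $B$-Brauer pairs, and they are all conjugate. Fix one of them, $(\bL,b_\bL)$, and put $N=\nor_{\bG^F}(\bL,b_\bL)=\nor_{\bG^F}(E_\bL,b_\bL)$. Then $\Gamma$ has rank $r$. Each $\bM\in\Gamma$ carries a unique block $b_\bM$ with $(\bL,b_\bL)\leq(\bM,b_\bM)$. This identifies $\Gamma\setminus\{\bG\}$ with the set of elements of $\CL(B)$ lying above $(\bL,b_\bL)$. The group $W=N/\bL^F$ acts on $\CC$ by
\[n\cdot(\bM,g\bM^F):=({}^n\bM,\,g\bM^Fn^{-1}),\]
and the stabiliser of $(\bM,g\bM^F)$ is $W_\bM$.

\begin{prop}
\label{prop:quotient}
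The map $(\bM,g\bM^F)\mapsto{}^g(\bM,b_\bM)$ identifies $\Delta(\CL(B))$ with the quotient $\Delta(\CC)/W$. In particular, $\rH_*(\Delta(\CL(B));\mathbb{Q})$ is the space of $W$-coinvariants of $\rH_*(\Delta(\CC);\mathbb{Q})$.
\end{prop}

\begin{proof}
The map is strictly order-preserving and constant on $W$-orbits. We must show that it induces a bijection from $W$-orbits of chains in $\CC$ to chains in $\CL(B)$. A chain in $\CC$ amounts to a chain $\sigma=\{\bM_0<\dots<\bM_k\}$ in $\Gamma\setminus\{\bG\}$ together with a coset $g\bM_0^F$, and its image is ${}^g\sigma$. Surjectivity holds because every chain in $\CL(B)$ lies above a conjugate of $(\bL,b_\bL)$.

Suppose that $(\sigma,g\bM_0^F)$ and $(\sigma',g'\bM_0'^F)$ have the same image. Then $g'^{-1}g$ conjugates $(E_{\bM_0},b_{\bM_0})$ to $(E_{\bM'_0},b_{\bM'_0})$. By Proposition \ref{prop:fusion} (ii) we can write $g'^{-1}g=nz$ with $n\in N$ and $z\in\bM_0^F$. Since $z$ fixes every term of $\sigma$, we get ${}^n\sigma=\sigma'$ and $g\bM_0^Fn^{-1}=g'\bM_0'^F$. So the two chains lie in one $W$-orbit. The last assertion follows because taking coinvariants is exact over $\mathbb{Q}$.
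\end{proof}

\begin{prop}
\label{prop:euler}
The reduced Euler characteristic of $\Delta(\CL(B))$ is $(-1)^{r-1}\beta(B)$. If $q>2$, it is congruent to $-1$ modulo $p$.
\end{prop}

\begin{proof}
Sort the non-empty chains by their least term $(\bM,b)$. By Hall's formula for the M\"obius function, those with a given least term contribute $-\mu(\bM,\bG)$. The empty chain contributes $-1$. Hence
\begin{equation}
\label{eq:euler}
\widetilde{\chi}\big(\Delta(\CL(B))\big)=-1-\sum_{(\bM,b)\in\CL(B)}\mu(\bM,\bG).
\end{equation}
By Proposition \ref{prop:quotient}, the sum may be taken over the elements $(\bM,g\bM^F)$ of $\CC$, each with weight $|W:W_\bM|^{-1}$. This gives the formula.

Let $\bM<\bG$, and let $2m$ be the number of roots of $\bG$ that are not roots of $\bM$. There are at most $2^m$ parabolic subgroups with Levi complement $\bM$, and $\nor_\bG(\bM)/\bM$ permutes them freely. On the other hand, $q^m$ divides $|\bG^F:\bM^F|$. If $q>2$, it follows that $p$ divides $|\bG^F:\nor_{\bG^F}(\bM)|$. So every $\bG^F$-orbit on $\CL(B)$ has length divisible by $p$, and \eqref{eq:euler} yields the congruence.
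\end{proof}

\section{The split case $e=1$}
\label{sec:split}

In this section $\ell$ divides $q-1$, so the $e$-split Levi subgroups are the $F$-stable Levi complements of the $F$-stable parabolic subgroups. The pairs $(\bP,\bM)$, where $\bP$ is a proper $F$-stable parabolic subgroup and $\bM$ is an $F$-stable Levi complement of $\bP$, are the simplices of the complex ${\rm Opp}$ of pairs of opposite simplices of the building. By a theorem of von Heydebreck \cite{vH03}, this complex is homotopy Cohen--Macaulay. Its vertices are coloured by the type of $\bP$, so the subcomplex spanned by the vertices of $k$ given types is $(k-2)$-connected \cite[Section 11]{Bjo95}.

Von Heydebreck's theorem was applied to a coset complex of standard Levi subgroups by Br\"uck \cite{Bru19}, and to the poset of all split Levi subgroups in \cite{PSW25}. The last step of the following proof is modelled on the latter. By convention, the empty complex is $(-2)$-connected.

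\begin{theo}
\label{thm:split}
Suppose that $e=1$. Let $\bL$ be a $1$-split Levi subgroup and let $r$ be the rank of $\Gamma(\bG,\bL)$. Then $\Delta(\CC(\bG,\bL))$ is $(r-2)$-connected.
\end{theo}

\begin{proof}
We argue by induction on $r$, the case $r=0$ being trivial. For $\bM\in\Gamma\setminus\{\bG\}$, the proper $F$-stable parabolic subgroups containing $\bM$ form a subcomplex $\Sigma_\bM$ of the building, the Levi sphere of $\bM$. It is the triangulation cut out by the root hyperplanes on the unit sphere of $(Y(\bS_\bM)/Y(\bS_\bG))\otimes\mathbb{R}$. By \eqref{eq:lattice} its dimension is $r-\rk(\bM)-1$. It is the boundary of the polar of a zonotope, and hence it is shellable. Each $\bP\in\Sigma_\bL$ has a unique Levi complement $\bM_\bP$ containing $\bL$. This complement belongs to $\Gamma$, and $\bP\in\Sigma_\bM$ if and only if $\bM\leq\bM_\bP$.

For a subcomplex $\Sigma$ of $\Sigma_\bL$, let $\CO(\Sigma)$ be the poset of pairs $(\bP,g\bM_\bP^F)$ with $\bP\in\Sigma$ and $g\in\bG^F$, ordered by inclusion in both entries. The assignment $\Sigma\mapsto\Delta(\CO(\Sigma))$ respects unions and intersections. We claim that if $\Sigma$ is pure and shellable of dimension $k-1\geq0$, then $\CO(\Sigma)$ is $(k-2)$-connected.

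Suppose first that $\Sigma$ is a simplex. The group $\bG^F$ is transitive on the simplices of ${\rm Opp}$ of a given type, and the stabiliser of $(\bP,\bM_\bP)$ is $\bM_\bP^F$. Therefore $(\bP,g\bM_\bP^F)\mapsto{}^g(\bP,\bM_\bP)$ identifies $\CO(\Sigma)$ with the opposite of the face poset of the subcomplex of ${\rm Opp}$ spanned by $k$ types, and the claim holds. The claim is also clear for $k=1$. In general we use induction on $k$ and on the number of facets. The last facet of a shelling meets the union of the others in a pure shellable complex of dimension $k-2$. So $\Delta(\CO(\Sigma))$ is the union of two $(k-2)$-connected complexes with $(k-3)$-connected intersection, and it is $(k-2)$-connected. This proves the claim. In particular, $\CO(\Sigma_\bL)$ is $(r-2)$-connected.

Consider now the poset map $f:\CO(\Sigma_\bL)\to\CC$ sending $(\bP,g\bM_\bP^F)$ to $(\bM_\bP,g\bM_\bP^F)$, and let $c=(\bM,g\bM^F)\in\CC$. The fibre $f^{-1}(\CC_{\geq c})$ is isomorphic to $\Sigma_\bM$, so it is $(r-\rk(\bM)-2)$-connected. The poset $\CC_{<c}$ is isomorphic to $\CC(\bM,\bL)$, which is $(\rk(\bM)-2)$-connected by induction. Hence $f^{-1}(\CC_{\geq c})*\CC_{<c}$ is $(r-2)$-connected for every $c$. By Quillen's fibre theorem, in the form of \cite[Proposition A.1]{PS24}, this implies that $f$ is an $(r-1)$-equivalence. So $\CC$ is $(r-2)$-connected.
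\end{proof}

The passage from $\Delta(\CC)$ to its quotient can create torsion.

\begin{ex}
\label{ex:torsion}
Let $n\geq5$ and $\ell\neq n$ be odd primes dividing $q-1$, and let $\bG^F={\rm SL}_n(q)$. One may take ${\rm SL}_5(16)$ and $\ell=3$. Let $\bL$ be the diagonal torus and let $\omega$ be a character of $\mathbb{F}_q^\times$ of order $n$. Let $b_\bL$ be the block containing the character
\[\theta({\rm diag}(t_1,\dots,t_n))=\prod_i\omega(t_i)^i,\]
and put $B=\mathbf{R}_\bL^\bG(b_\bL)$. Then $(\bL,b_\bL)$ is minimal in $\CL(B)$ and $r=n-1$.

Since $\theta$ is the only character of $\ell'$-order in $b_\bL$, the group $W$ is the stabiliser of $\theta$ in the symmetric group. It consists of the permutations $w$ for which $w(i)-i$ is constant modulo $n$. So $W$ is cyclic of order $n$, and its non-trivial elements are $n$-cycles. Thus $W_\bM=1$ for all $\bM<\bG$, and $W$ acts freely on $\Delta(\CC)$, which is $(n-3)$-connected by Theorem \ref{thm:split}. The quotient is homotopy equivalent to $\Delta(\CS(B))$ by Proposition \ref{prop:quotient} and \cite[Theorem A]{Ros23b}. Therefore
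\[\pi_1\big(\Delta(\CS(B))\big)\cong\mathbb{Z}/n,\qquad H_i\big(\Delta(\CS(B));\mathbb{Z}\big)\cong\mathbb{Z}/n\quad\text{for all odd } i<n-2.\]
In particular, $\Delta(\CS(B))$ is not homotopy equivalent to a wedge of spheres.
\end{ex}

\section{The general case}
\label{sec:general}

We now allow $e$ to be arbitrary. The idea of deducing vanishing theorems from near-orthogonality of fixed spaces comes from the work of Garland \cite{Gar73} and of Dymara and Januszkiewicz \cite{DJ02}. We need a version adapted to geometric lattices. It rests on the following lemma, which is a standard consequence of shellability and which we prove for completeness.

\begin{lem}
\label{lem:ideal}
Let $\Gamma$ be a finite geometric lattice of rank $r\geq1$ and let $J$ be a non-empty set of atoms. Put $\Gamma^J=\{x\neq\hat1\mid x\geq a\text{ for some }a\in J\}$. Then $\rH_i(\Delta(\Gamma^J);\mathbb{Z})=0$ for $i<r-2$.
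\end{lem}

\begin{proof}
We use induction on $r$ and $|J|$. There is nothing to prove if $r=1$, so let $r\geq2$. If $|J|=1$, then $\Delta(\Gamma^J)$ is a cone. Otherwise, write $J=J'\sqcup\{a\}$. Then $\Delta(\Gamma^J)$ is the union of $\Delta(\Gamma^{J'})$ and the cone $\Delta(\Gamma^{\{a\}})$. Their intersection is $\Delta([a,\hat1]^{J''})$, where $J''=\{a\vee b\mid b\in J'\}$ is a non-empty set of atoms of the geometric lattice $[a,\hat1]$ of rank $r-1$. We conclude by the Mayer--Vietoris sequence.
\end{proof}

Keep $\Gamma$ as in the lemma. Let $I$ be its set of atoms, with a fixed total order, and put $I_x=\{a\in I\mid a\leq x\}$. Let $(K,\partial)$ be the augmented chain complex of $\Delta(\Gamma\setminus\{\hat1\})$ over $\mathbb{C}$, with the chains as an orthonormal basis. For a chain $\sigma$, possibly empty, let $x(\sigma)$ be the least element of $\sigma\cup\{\hat1\}$.

Suppose that we are given a finite-dimensional Hilbert space $V$ and orthogonal projections $P_x$ on $V$, for $x\in\Gamma$, such that $P_yV\subseteq P_xV$ whenever $x\leq y$. Define an orthogonal projection $\Pi$ on $K\otimes V$ by $\Pi(\sigma\otimes v)=\sigma\otimes P_{x(\sigma)}v$. Its kernel is a subcomplex. Hence its image $K(P)$ is a chain complex, with differential $\partial_P=\Pi(\partial\otimes1)\Pi$.

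\begin{prop}
\label{prop:perturbation}
There exists $\delta>0$, depending only on $\Gamma$, with the following property. If
\[\|P_aP_b-P_bP_a\|\leq\delta\quad(a,b\in I)\qquad\text{and}\qquad\Big\|P_x-\prod_{a\in I_x}P_a\Big\|\leq\delta\quad(x\in\Gamma),\]
then $H_k(K(P))=0$ for all $k<r-1$.
\end{prop}

\begin{proof}
For $S\subseteq I$, let $\pi^S$ be the orthogonal projection of $K$ onto the span $K^S$ of the chains $\sigma$ with $I_{x(\sigma)}\subseteq S$. The kernel of $\pi^S$ is zero if $S=I$, and otherwise it is the augmented chain complex of $\Delta(\Gamma^{I\setminus S})$. Thus $K^S$ is a quotient complex of $K$, with differential $\partial^S=\pi^S\partial\pi^S$. As $\Gamma\setminus\{\hat1\}$ has a least element, $K$ is acyclic. Lemma \ref{lem:ideal} then shows that $H_k(K^S)=0$ for $k<r-1$. So we can fix maps $h^S=\pi^Sh^S\pi^S$ of degree one, independently of $V$, such that
\[\partial^Sh^S+h^S\partial^S=\pi^S\qquad\text{in degrees } k<r-1.\]

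Let $Q_S$ be the ordered product, over $a\in I$, of the factors $P_a$ for $a\in S$ and $1-P_a$ for $a\notin S$. We write $X\approx X'$ if $\|X-X'\|\leq C\delta$ for a constant $C$ depending only on $\Gamma$ and the maps $h^S$. Reordering factors, the first hypothesis gives $Q_S^2\approx Q_S$ and $Q_SQ_{S'}\approx0$ for $S\neq S'$. Since $\sum_{S\supseteq I_x}Q_S=\prod_{a\in I_x}P_a$, the second hypothesis gives
\[\Pi\approx\sum_S\pi^S\otimes Q_S.\]
Put $h=\Pi\big(\sum_Sh^S\otimes Q_S\big)\Pi$. Multiplying out, we obtain $\partial_P\approx\sum_S\partial^S\otimes Q_S$ and $h\approx\sum_Sh^S\otimes Q_S$. Therefore, in degrees $k<r-1$,
\[\partial_Ph+h\partial_P\approx\sum_S(\partial^Sh^S+h^S\partial^S)\otimes Q_S=\sum_S\pi^S\otimes Q_S\approx\Pi.\]
If $\delta$ is small enough, $\partial_Ph+h\partial_P$ is thus invertible on $K(P)_k$. It maps cycles to boundaries, so these two spaces have the same dimension and are equal.
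\end{proof}

For an $F$-stable closed subgroup $\bM$ of $\bG$, put $\eps_\bM=|\bM^F|^{-1}\sum_{m\in\bM^F}m\in\mathbb{C}\bG^F$. We give $\mathbb{C}\bG^F$ the operator norm of the regular representation, which is the maximum of the norms in the irreducible unitary representations.

Let $\bM_1$ and $\bM_2$ be $F$-stable connected reductive subgroups containing an $F$-stable maximal torus $\bT$ of $\bG$. Then $\bK=\langle\bM_1,\bM_2\rangle$ is closed, connected and $F$-stable. It is also reductive. Indeed, it is stable under a Chevalley involution of $(\bG,\bT)$, so the set of roots of its unipotent radical is symmetric and hence empty.

The proof of the next result uses the multiplicity argument of Sarnak and Xue \cite{SX91}. It also uses the principle that iterated convolution makes a dominant morphism equidimensional (compare \cite{GH19}).

\begin{prop}
\label{prop:angles}
For all $n\geq 0$ and $\delta>0$ there exists $q_1$ with the following property. If $\bG$ has semisimple rank at most $n$ and $q\geq q_1$, then
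\[\|\eps_{\bM_1}\eps_{\bM_2}-\eps_\bK\|\leq\delta\]
for all $\bM_1$, $\bM_2$ and $\bK$ as above.
\end{prop}

\begin{proof}
Write $\eps_i=\eps_{\bM_i}$. The norm can be computed on $\mathbb{C}\bK^F\eps_\bT$, the space of functions on $\bK^F/\bT^F$. There, right multiplication by $\eps_i$ averages over the fibres of $\bK^F/\bT^F\to\bK^F/\bM_i^F$. By Lang's theorem this is the map $(\bK/\bT)^F\to(\bK/\bM_i)^F$, which is unchanged on passing to the adjoint quotient of $\bK$. So we may assume that $\bK$ is adjoint, of dimension $d\geq1$. In what follows, \emph{bounded} means bounded in terms of $n$ alone. In particular, $d$ is bounded.

\emph{Step 1: a dimension estimate.} Let $\bX=(\bM_1\times\bM_2)^d$ and let $\psi:\bX\to\bK$ be the product map. The closures of the sets $(\bM_1\bM_2)^j$, for $j\geq0$, are irreducible and increase strictly until they reach $\bK$. Hence $\psi$ is dominant, and there is a dense open subset $\bX_0$ of $\bX$ on which all fibres of $\psi$ have dimension at most $\dim\bX-d$. Put
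\[\mathcal{V}=\{(x_1,\dots,x_d)\in\bX^d\mid\psi(x_1)\cdots\psi(x_d)=1\}.\]
The locus in $\mathcal{V}$ where $x_j\in\bX_0$ has dimension at most $d\dim\bX-d$, as one sees by projecting to the other coordinates. The locus where no $x_j$ lies in $\bX_0$ has dimension at most $d(\dim\bX-1)$. Thus $\dim\mathcal{V}\leq d\dim\bX-d$.

\emph{Step 2: counting points.} The adjoint representation embeds $\bK$ as a closed subvariety of the space of $d\times d$ matrices. In a Chevalley basis, the big cell of $\bM_i$ is parametrised by Laurent polynomials of bounded degree in a bounded number of variables. Hence $\bM_i$ has bounded degree. Here the degree of a closed set is the sum of the degrees of its components, and it does not depend on the basis. Since $\mathcal{V}$ is cut out in $\bX^d$ by $d^2$ equations of degree $2d^2$, B\'ezout's inequality \cite{Hei83} shows that $\mathcal{V}$ has bounded degree too.

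In an $F$-stable basis, $F$ raises matrix entries to the $q$-th power. A closed subset of affine space of dimension $m$ and degree $s$ has at most $sq^m$ points with coordinates in $\mathbb{F}_q$ \cite[Proposition 2.3]{HS80}. Moreover, the order formula gives $|\bM_i^F|\geq(q-1)^{\dim\bM_i}$ and $|\bK^F|\leq(q+1)^d$. Together with Step 1, this yields a bounded constant $c$ such that
\[|\bK^F|\cdot\frac{|\mathcal{V}^F|}{|\bX^F|^d}\leq c.\]

\emph{Step 3: multiplicities.} Put $k=d^2$. The left-hand side above is the trace of $(\eps_1\eps_2)^k$ in the regular representation of $\bK^F$, and this equals the trace of $(\eps_1\eps_2\eps_1)^k$. The element $\eps_1\eps_2\eps_1=(\eps_1\eps_2)(\eps_1\eps_2)^*$ is positive. An irreducible representation $\rho$ occurs $\dim\rho$ times in the regular representation, and so
\[\dim\rho\cdot\|\rho(\eps_1\eps_2)\|^{2k}\leq c.\]
The element $\eps_1\eps_2-\eps_\bK$ vanishes in the trivial representation, and in every representation without non-zero $\bT^F$-fixed vectors. Let $\rho$ be non-trivial and have such a vector, so that $\rho(\eps_\bK)=0$. Since $\bK^F$ is the product of $\bT^F$ and the image of $\bK_{\rm sc}^F$, the representation $\rho$ is non-trivial on $\bK_{\rm sc}^F$. For $q>9$, this group is a direct product of quasi-simple groups of Lie type over extensions of $\mathbb{F}_q$, and $\dim\rho\geq(q-1)/2$ by \cite{LS74}. We conclude that
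\[\|\eps_1\eps_2-\eps_\bK\|\leq\big(2c/(q-1)\big)^{1/(2k)}.\]
As $c$ and $k$ are bounded, the result follows.
\end{proof}

\begin{theo}
\label{thm:large}
For every $n$ there exists $q_0\geq3$ with the following property. Suppose that $\bG$ has semisimple rank at most $n$ and that $q\geq q_0$. Let $\bL$ be an $e$-split Levi subgroup and let $r$ be the rank of $\Gamma(\bG,\bL)$. Then $\rH_k(\Delta(\CC(\bG,\bL));\mathbb{Q})=0$ for $k<r-1$.
\end{theo}

\begin{proof}
We may assume that $r\geq1$. Let $V=\mathbb{C}\bG^F\eps_\bL$, and for $\bM\in\Gamma$ let $P_\bM$ be right multiplication by $\eps_\bM$. A chain in $\CC$ is given by a chain $\sigma$ in $\Gamma\setminus\{\bG\}$, with least term $\bM_0$, and a coset $g\bM_0^F$. Send it to $\sigma\otimes g\eps_{\bM_0}$, and send the empty chain to $\emptyset\otimes\eps_\bG$. Since $\eps_{\bM_0}\eps_{\bM_1}=\eps_{\bM_1}$ for $\bM_0\leq\bM_1$, this identifies the augmented chain complex of $\Delta(\CC)$ over $\mathbb{C}$ with $K(P)$.

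By Lemma \ref{lem:geometric}, the number of atoms of $\Gamma$ is bounded in terms of $n$. So only finitely many lattices $\Gamma$ occur, and one value of $\delta$ serves for all of them in Proposition \ref{prop:perturbation}. It remains to check the hypotheses of that proposition for large $q$.

All members of $\Gamma$ contain an $F$-stable maximal torus of $\bL$. Let $\delta'>0$ and suppose that $q$ is large enough for Proposition \ref{prop:angles} to hold with $\delta'$. If $\bM_1$ and $\bM_2$ are atoms, then $P_{\bM_1}P_{\bM_2}$ and $P_{\bM_2}P_{\bM_1}$ are within $\delta'$ of the same projection, and so within $2\delta'$ of each other. Next, $P_\bL=1$. If $\bM\neq\bL$ contains exactly the atoms $\bM_1,\dots,\bM_s$, listed in any order, then $\bM=\langle\bM_1,\dots,\bM_s\rangle$ by Lemma \ref{lem:geometric}. Applying Proposition \ref{prop:angles} successively to $\langle\bM_1,\dots,\bM_{j-1}\rangle$ and $\bM_j$, we get
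\[\|\eps_{\bM_1}\cdots\eps_{\bM_s}-\eps_\bM\|\leq s\delta'.\]
As $s$ is bounded in terms of $n$, a suitable choice of $\delta'$ completes the proof.
\end{proof}

We now have all the ingredients of the main result. Recall that a pure poset is Cohen--Macaulay over $\mathbb{Q}$ if, after a least element $\hat0$ and a greatest element $\hat1$ are adjoined, the reduced rational homology of every open interval vanishes below its dimension.

\begin{proof}[Proof of Theorem \ref{thm:A}]
The equivalence of $\Delta(\CA(B))$ and $\Delta(\CL(B))$ is Proposition \ref{prop:equivalence}. If $\ell$ does not divide $|\zen(\bG)^F|$, then $\CA(B)$ consists of all the non-trivial elementary abelian $B$-Brauer pairs, and its inclusion in $\CS(B)$ is a $\bG^F$-homotopy equivalence by \cite[Remark 1.3]{Ros23b}. By Proposition \ref{prop:fusion} (i) and Lemma \ref{lem:geometric}, all maximal chains in $\CA(B)$ and in $\CL(B)$ have $r$ terms. This proves (i). Part (ii) is Proposition \ref{prop:euler}.

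For (iii), take $q_0$ from Theorem \ref{thm:large}, with $n$ the semisimple rank of $\bG$. Note that $e=1$ also forces $q>2$. By Theorem \ref{thm:split} or Theorem \ref{thm:large}, together with Proposition \ref{prop:quotient}, the reduced rational homology of $\Delta(\CL(B))$ vanishes below degree $r-1$. By (ii), its dimension in degree $r-1$ is $\beta(B)$, which is non-zero. The same vanishing holds for every block of every $e$-split Levi subgroup $\bM$, because $\ell$ is admissible for $\bM$ and $\bM$ has semisimple rank at most $n$.

It remains to consider the proper intervals. In $\CL(B)$, the interval between $\hat0$ and $(\bM,b_\bM)$ is the poset $\CL(b_\bM)$ of the group $\bM$, which we have just treated. An interval whose lower end is not $\hat0$ is an interval in a geometric lattice, and Lemma \ref{lem:ideal} applies with $J$ the set of all its atoms.

In $\CA(B)$, an interval whose upper end is not $\hat1$ is an interval in a lattice of subspaces, and Lemma \ref{lem:ideal} applies again. Finally, consider the interval between $(A,b_A)$ and $\hat1$, and put $\bM=\cen_\bG^\circ(A)$. If $A=E_\bM$, then by \eqref{eq:pairs} this is the poset $\CA(b_A)$ of the group $\bM$, for which the vanishing is known. If $A<E_\bM$, then every $(A',b')$ in the interval satisfies $\cen_{\bG^F}(A'E_\bM)=\cen_{\bG^F}(A')$, and the maps
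\[(A',b')\leq(A'E_\bM,b')\geq(E_\bM,b_A)\]
show that the interval is contractible.
\end{proof}

Some condition on $q$ is necessary when $e>1$, as the following well-known example shows (compare \cite{PW22}).

\begin{ex}
\label{ex:small}
Let $\bG^F={\rm SU}_4(2)$ and $\ell=3$, and let $B$ be the principal block. Then $\ell$ is admissible, $e=2$ and $r=3$. Since ${\rm SU}_4(2)\cong{\rm PSp}_4(3)$, the complex $\Delta(\CS(B))$ is homotopy equivalent to the building of ${\rm PSp}_4(3)$, which is a wedge of $81$ circles. So its homology lies in degree $r-2$.
\end{ex}

We end with the case of the principal block $B_0$, assuming that $\ell\in\pi(\bG,F)$ divides $|\bG^F|$ but not $|\zen(\bG)^F|$. By Brauer's Third Main Theorem, $\CA(B_0)$ is then Quillen's poset of non-trivial elementary abelian $\ell$-subgroups of $\bG^F$. Theorem \ref{thm:A} shows that, for each Dynkin type and all but finitely many $q$, this poset is Cohen--Macaulay over $\mathbb{Q}$ and has non-zero homology in degree $m_\ell(\bG^F)-1$. The obstruction of Example \ref{ex:torsion} arose from a group $W$ with no reflections, and we do not know whether the Brown complex itself is a wedge of spheres for all $e$ and all large $q$.

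\end{document}
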